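\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\bfw}{{\boldsymbol w}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfz}{{\boldsymbol z}}
\newcommand{\bfX}{{\boldsymbol X}}
\newcommand{\bfD}{{\boldsymbol D}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vir}[1]{[#1]^{\mathrm{vir}}}
\newcommand{\fvir}[2]{[\![#1]\!]^{#2}}
\newcommand{\cor}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\dv}[1]{\mathfrak{d}\big[\tfrac{1}{#1}\big]}
\renewcommand{\leq}{\leqslant}
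\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\title{Correlated Gromov--Witten invariants via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35; 14N10; 14J26}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blomme and Carocci that the correlated Gromov--Witten invariants of $E\times\PP^1$ with point insertions are quasi-modular in the degree and piecewise polynomial in the tangency orders. Along the way we reprove their refined degeneration formula and their formula for the local invariants. The method is to evaluate the invariants on characters of the Albanese variety. A character of order $\ell$ on the relevant torsion subgroup only sees degeneration graphs whose weights and degrees are divisible by $\ell$, and these add up to a rescaled uncorrelated invariant.
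\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

In this paper, we simplify the proofs of the main results of Blomme and Carocci \cite{BC}. The data are the following:
\begin{itemize}
\item a smooth complex projective variety $X$ with an Albanese map $\alb\colon X\to A$, and a class $\beta\in H_2(X,\ZZ)$;
\item a line bundle $L\in\Pic^0(X)$, and $Y=\PP_X(\O\oplus L)$ with its two sections $D=D^++D^-$;
\item a \emph{profile} $\bfw=(w_1,\dots,w_n)$, that is, a list of non-zero integers adding up to zero, and a common divisor $\delta\geq1$ of its entries.
\end{itemize}
A profile defines the map
\[ s_\bfw\colon (x_1,\dots,x_n)\in X^n\longmapsto\sum w_i\,\alb(x_i)\in A. \]
Let $\M=\M_{g,m}(Y|D,\beta,\bfw)$ be the space of genus $g$ stable logarithmic maps \cite{AC,GS} over the class $\beta$, with $m$ interior markings and $n$ markings of contact orders $w_i$. Let $\ev\colon\M\to X^n\times Y^m$ be the evaluation. The \emph{correlator} $\kappa^\delta=s_{\bfw/\delta}\circ\ev$ takes finitely many values $\theta$, so it cuts $\M$ into open and closed pieces $\M^\theta$. The \emph{correlated invariants} of \cite{BC} record these pieces in the group algebra of $A$:
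\[ \fvir{\M}{\delta}=\sum_\theta\vir{\M^\theta}\cdot(\theta),\qquad
\cor{\gamma}^\delta_{g,\beta,\bfw}=\int_{\fvir{\M}{\delta}}\ev^*\gamma\in\QQ[A]. \]
We write $A[d]$ for the $d$-torsion subgroup and $T_d\in\QQ[A]$ for the average of its elements. The linear operator $\dv{d}$ sends $(\theta)$ to the average of the $(\theta')$ with $d\theta'=\theta$.

\subsection{The main theorem}

For an elliptic curve $X=E$, the bundle $L=\O$ and $g\geq1$, set
\[ N^\delta_{g,a}(\bfw)=\cor{\pt^{n+g-1},1_{w_1},\dots,1_{w_n}}^\delta_{g,a[E],\bfw}. \]
The paper \cite{BC} culminates in the following statement \cite[Theorems 6.12 and 6.16]{BC}, which refines the uncorrelated results of \cite{B1}.

\begin{theom}[Theorems \ref{theo-modular} and \ref{theo-polynomial}]
The series $\sum_{a\geq1}N^\delta_{g,a}(\bfw)\sfq^a$ is a quasi-modular form for $\Gamma_0(\delta)$ with values in $\CC[E[\delta]]$. For each $a$, the function $\bfw\mapsto N^\delta_{g,a}(\bfw)$ is piecewise polynomial on the profiles of length $n$ divisible by $\delta$.
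\end{theom}

It rests on two other theorems of \cite{BC}, a degeneration formula and a local computation. We prove all three, and assume no result on correlated invariants.

\subsection{Strategy}

The correlator of a glued curve is not determined by the correlators of its pieces, which makes the individual coefficients of $\cor{\gamma}^\delta$ awkward to follow. We compute instead the value of $\cor{\gamma}^\delta$ on a character $\xi\colon A\to U(1)$. The order $\ell$ of $\xi|_{A[\delta]}$ is called the \emph{level} of $\xi$.

\subsubsection{Degeneration formula}

Let $Y$ degenerate to a chain $Y_0$ of copies of itself. The notation below is recalled in Section \ref{sec-degeneration}.

\begin{theom}[Theorem \ref{theo-degeneration}]
If $X$ is an elliptic curve, or more generally under the surjectivity assumption of \cite[Theorem 4.12]{BC}, we have
\[ \cor{\gamma}^\delta_{Y_0}=\sum_\Gamma\frac{\prod w_e}{|\Aut\Gamma|}\,\dv{\delta/\delta_\Gamma}\int_{\prod_V\fvir{\M_V}{\delta_\Gamma}}\ev^*\gamma\cup\ev^*\bfD^\vee. \]
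\end{theom}

After applying $\xi$, the content of this formula is that a graph contributes only if $\ell$ divides all its weights. We show that gluing along an edge of weight $w$ takes place in the cohomology of $X$ with coefficients in a rank one local system, which is non-trivial when $\ell\nmid w$. On an elliptic curve, this cohomology is zero. This replaces the splitting of the diagonal, the cobordisms between its components and the averaging argument of \cite[Sections 4.3 and 4.4]{BC}.

The use of local systems is modelled on Gromov--Witten theory twisted by a gerbe \cite{PRY}. Refined diagonals were studied earlier in \cite{TZ}, for the rim tori refinement of Ionel and Parker.

\subsubsection{Local invariants}

Let $\sigma$ be the sum of divisors function, extended by zero to non-integers, and let
\[ \bsigma_\delta(a)=\sum_{d|a}\frac ad\,T_{\delta/\gcd(d,\delta)}. \]

\begin{theom}[Theorem \ref{theo-local}, case $L=\O$]
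For $X=E$ and $a\geq1$, we have
\[ \cor{\pt_0,1_{w_1},\pt_{w_2},\dots,\pt_{w_n}}^\delta_{1,a[E],\bfw}=a^{n-1}w_1^2\,\bsigma_\delta(a). \]
\end{theom}

As in \cite{BC}, we sort the curves by the underlying cover of $E$. The shortest earlier proof we know, in the revised arXiv version of \cite{BC}, continues with the $\mathrm{SL}_2(\ZZ)$-monodromy, a projection to a circle and normal forms of sublattices. A second proof \cite{BC2} uses a correlated double ramification formula; characters appear there through the Weil pairing. Here we only observe that a cover is seen by $\xi$ exactly when it factors through one fixed cover of degree $\ell$.

\subsubsection{Regularity}

Together, the two theorems give (Corollary \ref{coro-scaling})
\begin{equation}\label{eq-scaling}
\xi\big(N^\delta_{g,a}(\bfw)\big)=\ell^{\,4g-4+2n}\,N^1_{g,a/\ell}(\bfw/\ell),
\end{equation}
where the right-hand side is zero if $\ell\nmid a$. This reduces the main theorem to $\delta=1$. The identity is not new as a statement: it follows by applying $\xi$ to the multiple cover formula of \cite{BC3}, where scaling of graphs is also used. That formula is proved from the results of \cite{BC} for point insertions, and from \cite{BC2} in general.

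The choice of degeneration, the dimension count at a vertex and the use of partition functions follow \cite{AB,B1,BC}. However, we never need to know which graphs have non-zero multiplicity. This removes the identification of these graphs with floor diagrams and the vanishing result of \cite{B2} on which it depends. Identity \eqref{eq-scaling} also removes the summation by parts in the group algebra of \cite[Section 6.4]{BC}.

\subsection{Future directions}

Formula \eqref{eq-twisted} below holds for every $X$, and it splits over the vertices by the K\"unneth formula for local systems. It could serve to compute correlated invariants when the twisted cohomology does not vanish, for instance over a curve of higher genus.

\section{Correlated classes and characters}

Cohomology has complex coefficients unless a local system is specified.

\subsection{Recollection on correlators}

We use the standard description of a stable logarithmic map to $Y$ (see \cite[Section 1.4]{GS}). Its tropicalization is a real function $h$ on the dual graph, with integer slopes. A component is mapped into $D^\pm$ exactly when $\pm h>0$ at its vertex. Let $f\colon C'\to X$ be the map induced on the normalization of a component, and let $w_q$ be the outgoing slope at a special point $q\in C'$. This slope is $w_i$ at the $i$-th boundary marking, it is zero at an interior marking, and it takes opposite values on the two branches of a node. We have
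\[ f^*L\cong\O_{C'}\Big(\sum w_q\,q\Big), \]
and in particular the balancing condition $\sum w_q=0$.

Push this relation forward to $A$ and add over the components. The nodes cancel, so $s_\bfw\circ\ev$ takes the value $\sum_{C'}f_*f^*L$. The homomorphism $\sum f_*f^*\colon\Pic^0(X)\to A$ acts on period lattices by cap product with $\beta$, up to a conventional sign. Hence it depends only on $\beta$, and we call it $\varphi_\beta$. Thus $\delta\kappa^\delta=\varphi_\beta(L)$, and $\kappa^\delta$ is locally constant. The same holds for maps to a chain of copies of $Y$.

Deformation invariance \cite[Appendix A]{MR} applies to each open and closed part of the moduli space of a family. Write $L=L_0^{\otimes\delta}$ and let $L_0$ move in $\Pic^0(X)$. The difference $\kappa^\delta-\varphi_\beta(L_0)$ stays in the finite group $A[\delta]$, so that
\begin{equation}\label{eq-deformation}
\cor{\gamma}^\delta_{L}=\big(\varphi_\beta(L_0)\big)\cdot\cor{\gamma}^\delta_{\O}.
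\end{equation}
Changing the root $L_0$ shows that these elements are invariant under $\varphi_\beta(\Pic^0(X)[\delta])$. The arguments of this subsection are those of \cite[Section 3]{BC}.

\subsection{Characters}

A continuous character $\xi\colon A\to U(1)$ extends to an algebra morphism $\QQ[A]\to\CC$. By Fourier inversion, an element of $\QQ[A]$ is determined by its values on all characters. From now on, $\xi$ is a character and $\ell$ is its level, a divisor of $\delta$.

For $d|\delta$ we have $A[\delta/d]=d\cdot A[\delta]$, so $\xi$ is trivial on $A[\delta/d]$ if and only if $\ell|d$. In particular, there is a character $\eta$ such that
\[ \xi(x)=\eta\big(\tfrac\delta\ell x\big), \]
and $\eta|_{A[\ell]}$ has order $\ell$. A non-trivial character of a finite group has average zero. Therefore, for $d|\delta$,
\begin{equation}\label{eq-characters}
\xi(T_{\delta/d})=\begin{cases}1&\text{if }\ell|d,\\0&\text{otherwise,}\end{cases}
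\qquad
\xi\Big(\dv{\delta/d}(\theta)\Big)=\begin{cases}\eta\big(\tfrac d\ell\theta\big)&\text{if }\ell|d,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{Refined degeneration formula}\label{sec-degeneration}

\subsection{Recollection on the usual formula}

Consider a semi-stable degeneration of $Y$ to a chain $Y_0=Y_1\cup\dots\cup Y_r$ of copies of $Y$, and let $\M_0$ be the space of stable logarithmic maps to $Y_0$. We define $\cor{\gamma}^\delta_{Y_0}$ as before, for $\gamma\in H^\bullet(X^n\times Y_0^m)$. The correlator is locally constant in the family, so $Y$ and $Y_0$ have the same correlated invariants for insertions defined on the family.

A \emph{degeneration graph} $\Gamma$ is a connected graph with the following decorations.
\begin{itemize}
\item Each vertex $V$ lies over a component of $Y_0$. It carries a genus $g_V$, a class $\beta_V$ and $m_V$ of the interior markings, with $b_1(\Gamma)+\sum g_V=g$ and $\sum\beta_V=\beta$.
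\item Each bounded edge joins consecutive components and has a weight $w_e>0$. The $i$-th leg has weight $|w_i|$ and leaves the end of the chain given by the sign of $w_i$.
\item The $n_V$ weights at $V$, signed by their direction, form a profile $\bfw_V$.
\end{itemize}
Let $\delta_V=\gcd(\bfw_V)$, and let $\delta_\Gamma$ be the gcd of $\delta$ and all the weights. Set $c_\Gamma=\prod w_e/|\Aut\Gamma|$, where the product is over the bounded edges.

Each vertex has a moduli space $\M_V$ of maps to its component, and $\prod\M_V$ evaluates to $\bfX=\prod_VX^{n_V}$. Let $\Delta\colon\bfD\hookrightarrow\bfX$ be the locus where the two coordinates of each bounded edge agree. In homology, the Gysin map $\Delta^!$ is the cap product with the pullback of the Thom class $\tau\in H^\bullet(\bfX,\bfX\setminus\bfD)$ \cite[Section 19.2]{F}. The image of $\tau$ in $H^\bullet(\bfX)$ is the Poincar\'e dual $\bfD^\vee$.

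We use the usual degeneration formula at the level of cycles \cite{KLR,Li}; it is recalled for chains in \cite[Section 4.1]{BC}. Its gluing maps commute with evaluation at the markings, and the boundary markings evaluate to $Z=s_\bfw^{-1}(\varphi_\beta(L))$. It therefore gives
\[ \ev_*\vir{\M_0}=\sum_\Gamma c_\Gamma\,\ev_*\Delta^!\prod_V\vir{\M_V}\quad\text{in }H_\bullet(Z\times Y_0^m). \]
The function $u=\xi\circ s_{\bfw/\delta}$ is locally constant on $Z$. Integrating $u\gamma$, we get
\begin{equation}\label{eq-usual}
\xi\big(\cor{\gamma}^\delta_{Y_0}\big)=\sum_\Gamma c_\Gamma I_\Gamma,\qquad
I_\Gamma=\int_{\Delta^!\prod\vir{\M_V}}(u\circ\ev)\,\ev^*\gamma.
\end{equation}

\subsection{Local systems}

For $j\in\ZZ$, let $\LL_j$ be the sheaf of functions on $A$ which are locally a constant multiple of a continuous $\delta$-th root of $\xi^j$. It is a local system of rank one. Its monodromy along a vector $x$ of the period lattice is $\xi(x/\delta)^j$, so
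\[ \LL_j\text{ is trivial}\iff\ell\,|\,j. \]
We also write $\LL_j$ for the pullback to $X$. The same criterion holds there, because $\pi_1(X)\to\pi_1(A)$ is onto.

For a profile $\bfv$ of length $p$, set $\LL_\bfv=\LL_{v_1}\boxtimes\dots\boxtimes\LL_{v_p}$. Its sections are the functions on $X^p$ which are locally a multiple of a $\delta$-th root of $\xi\circ s_\bfv$. On a space where $s_\bfv$ is constant, these functions become locally constant. This identifies the pullback of $\LL_\bfv$ to such a space with $\CC$.

\begin{lem}\label{lem-vanishing}
Let $d=\gcd(\bfv)$, assume that $\ell\nmid d$, and let $F=s_{\bfv/d}^{-1}(\theta)$. The restriction $H^\bullet(X^p,\LL_\bfv)\to H^\bullet(F)$ is zero in each of the following cases:
\begin{enumerate}
\item $X$ is an elliptic curve;
\item $\theta$ is a regular value of $s_{\bfv/d}$ and $H^\bullet(X^p)\to H^\bullet(F)$ is onto.
\end{enumerate}
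\end{lem}

\begin{proof}
(1) The space $X^p$ is a product of circles, and $\LL_\bfv$ has non-trivial monodromy along one of them. The twisted cohomology of that circle is zero, so $H^\bullet(X^p,\LL_\bfv)=0$ by the K\"unneth formula.

(2) Write $s=s_{\bfv/d}$, so that $\LL_\bfv=s^*\LL_d$. Over the Zariski open set $U\subset A$ of regular values, $R^is_*\CC$ is a local system. It is trivial, since global classes span its stalk at $\theta$. On the other hand $\LL_d|_U$ is non-trivial, since $\pi_1(U)\to\pi_1(A)$ is onto. Hence $R^is_*\CC\otimes\LL_d$ has no non-zero section over $U$. A class in $H^i(X^p,\LL_\bfv)$ defines such a section, whose value at $\theta$ is its restriction to $F$.
\end{proof}

\subsection{Proof of the formula}

The space $\M_V$ evaluates into finitely many fibres of $s_{\bfw_V/\delta_V}$, one for each correlator. The \emph{surjectivity assumption} is that all these fibres satisfy condition (2) of Lemma \ref{lem-vanishing}. See Remark \ref{rem-assumption} for the comparison with \cite{BC}.

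\begin{theo}\label{theo-degeneration}
If $X$ is an elliptic curve, or if the surjectivity assumption holds, then
\begin{equation}\label{eq-degeneration}
\cor{\gamma}^\delta_{Y_0}=\sum_\Gamma c_\Gamma\,\dv{\delta/\delta_\Gamma}\int_{\prod_V\fvir{\M_V}{\delta_\Gamma}}\ev^*\gamma\cup\ev^*\bfD^\vee.
\end{equation}
Equivalently, for every character $\xi$,
\begin{equation}\label{eq-degeneration-character}
\xi\big(\cor{\gamma}^\delta_{Y_0}\big)=\sum_{\Gamma\colon\ell|\delta_\Gamma}c_\Gamma\int_{\prod_V\eta(\fvir{\M_V}{\ell})}\ev^*\gamma\cup\ev^*\bfD^\vee.
\end{equation}
\end{theo}

\begin{proof}
The equivalence follows from \eqref{eq-characters} with $d=\delta_\Gamma$, since $\frac d\ell\kappa^d=\kappa^\ell$ when $\ell|d$. We compute the terms $I_\Gamma$ of \eqref{eq-usual}.

Assume that $\ell|\delta_\Gamma$. On $\bfD$ the two ends of each bounded edge cancel, so
\[ u=\eta\circ s_{\bfw/\ell}=\prod_V\eta\circ s_{\bfw_V/\ell}. \]
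Hence $I_\Gamma$ is the integral in \eqref{eq-degeneration-character}.

For an arbitrary $\Gamma$, the same cancellation gives $u^\delta=\prod_V\xi\circ s_{\bfw_V}$ on $\bfD$. Thus $u$ is a section over $\bfD$ of $\LL=\boxtimes_V\LL_{\bfw_V}$. It extends to a section $\tilde u$ over a tubular neighbourhood of $\bfD$. By excision, $\tilde u\tau$ is a class in $H^\bullet(\bfX,\bfX\setminus\bfD;\LL)$. Denote its image by
\[ [\tilde u\tau]\in H^\bullet(\bfX,\LL)=\bigotimes_VH^\bullet(X^{n_V},\LL_{\bfw_V}). \]
On $\prod\M_V$ every $s_{\bfw_V}$ is constant, so $\ev^*\LL=\CC$, and $\tilde u\circ\ev$ is a locally constant function which extends $u\circ\ev$ to a neighbourhood of $\ev^{-1}(\bfD)$. As $\Delta^!$ is the cap product with $\ev^*\tau$, we obtain
\begin{equation}\label{eq-twisted}
I_\Gamma=\int_{\prod\vir{\M_V}}\ev^*\gamma\cup\ev^*[\tilde u\tau].
\end{equation}
If $\ell\nmid\delta_\Gamma$, then $\ell\nmid\delta_V$ for some $V$. By Lemma \ref{lem-vanishing}, $\ev^*$ kills the tensor factor of this vertex, and $I_\Gamma=0$.
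\end{proof}

\begin{rem}\label{rem-assumption}
In \cite{BC}, transversality of the fibres is assumed just before Theorem 4.7 and is used in Lemma 4.11, so the hypothesis above is the one used there. If surjectivity is instead required for all profiles and all their correlators, transversality can be dropped. Indeed, we then have $H^\bullet(X,\LL_j)=0$ for $\ell\nmid j$, and the K\"unneth formula concludes as in case (1).

To see this, replace $\xi$ by $\xi^j$, so that $j=1$ and $\ell>1$. Take $\bfv=(1,-1,\bfv')$ with $\bfv'=(\ell,-\ell,\dots,\ell,-\ell)$ long enough for $s_{\bfv'}$ to be onto, and trivialize $\LL_{\bfv'}$. The possible correlators of the multiples of $\bfv$ are dense in $A$, so Lemma \ref{lem-vanishing}(2) applies to some fibre $F$ of $s_\bfv$. If $H^\bullet(X,\LL_1)\neq0$, Poincar\'e duality gives $b\in H^\bullet(X,\LL_1)$ and $b'\in H^\bullet(X,\LL_{-1})$ with $bb'=\pt$. Let $\omega$ be an ample class on $X^{p-2}$ and $i$ the dimension of a general fibre of $s_{\bfv'}$. We reach the contradiction
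\[ 0=\int_F(b\otimes b'\otimes1)(b'\otimes b\otimes\omega^i)=\pm\int_{X^{p-2}}\omega^i\,s_{\bfv'}^*(\pt)\neq0. \]
\end{rem}

\section{Local invariants}

Let $X=E$ be an elliptic curve, $a\geq1$, and $\M=\M_{1,1}(Y|D,a[E],\bfw)$, with markings $p_0,q_1,\dots,q_n$. Write $L=L_0^{\otimes\delta}$, $\lambda_0=\varphi_{[E]}(L_0)$ and $\lambda=\delta\lambda_0$. The local invariant
\[ J=\cor{\pt_0,1_{w_1},\pt_{w_2},\dots,\pt_{w_n}}^\delta_{1,a[E],\bfw} \]
is the virtual degree of the evaluation $\M\to Y\times E^{n-1}$ at $p_0,q_2,\dots,q_n$, refined by the correlator. We first check that it is an actual count of curves, a point left implicit in \cite{BC}.

\begin{lem}\label{lem-enumerative}
If $a\lambda\neq0$, a general fibre of $\M\to Y\times E^{n-1}$ consists of maps with smooth domain, each of multiplicity one.
\end{lem}

\begin{proof}
The images $x_0,\dots,x_n\in E$ of the markings are distinct. Indeed, substituting $x_1=x_j$ in $\sum w_ix_i=a\lambda$ gives an equation in $(x_0,x_2,\dots,x_n)$ which fails at the origin, hence at a general point.

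The domain is a smooth genus one curve $C$ with rational trees attached. Each tree lies over a point of $E$, so it has at most one marking, and by stability it is not contracted in $Y$. A tree without any $q_i$ has all slopes zero by balancing, so it would be contracted. Hence $p_0\in C$, and $h=0$ at $C$. On a tree containing $q_i$, balancing forces $h$ to have the sign of $w_i$. This tree would lie in $D$ and again be contracted. So there are no trees.

The map $T_C(-\sum q_i)\to T_Y(-\log D)|_C$ vanishes nowhere, because $C\to E$ is \'etale and $w_i\neq0$. Its cokernel is a line bundle of degree $n>0$, so its $H^1$, which is the obstruction space, is zero. Thus $\M$ is smooth of the expected dimension along the fibre, and the fibre is reduced by generic smoothness. Finally, a pointed cover has no automorphisms.
\end{proof}

\begin{theo}\label{theo-local}
Let $c=\gcd(a,\delta)$, and let $\theta_0\in E$ be any solution of $\frac\delta c\theta_0=\frac ac\lambda$. Then
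\[ J=a^{n-1}w_1^2\,\bsigma_\delta(a)\cdot(\theta_0). \]
Equivalently, $\xi(J)=a^{n-1}w_1^2\,\sigma(a/\ell)\,\xi(a\lambda_0)$ for every character $\xi$.
\end{theo}

\begin{proof}
By \eqref{eq-characters}, $\xi(\bsigma_\delta(a))=\sum_{\ell|d|a}a/d=\sigma(a/\ell)$. If this number is non-zero, then $\ell|c$, so $\xi$ is trivial on $\theta_0-a\lambda_0\in E[\delta/c]$. This proves the equivalence. By \eqref{eq-deformation}, we may assume that $a\lambda\neq0$ and use Lemma \ref{lem-enumerative}.

Write $E=\CC/\Lambda$ with origin $x_0$. A curve in the fibre consists of a cover $\pi\colon C=\CC/\Lambda'\to E$, where $\Lambda'\subset\Lambda$ has index $a$, and of points $q_i\in C$ such that $\pi(q_i)=x_i$ for $i\geq2$ and
\[ t=\O_C\Big(\sum\frac{w_i}\delta q_i\Big)\otimes\pi^*L_0^{-1}\in\Pic^0(C)=C\quad\text{is $\delta$-torsion.} \]
The lift to $Y$ is then fixed by the image of $p_0$. The correlator is $a\lambda_0+\pi(t)$. Given $\Lambda'$ and $t$, there are $a^{n-1}$ choices for $q_2,\dots,q_n$, and then $(w_1/\delta)^2$ choices for $q_1$. Therefore
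\[ \xi(J)=a^{n-1}w_1^2\,\xi(a\lambda_0)\sum_{\Lambda'}\frac1{\delta^2}\sum_{t\in C[\delta]}\xi(\pi(t)). \]
The inner average is $1$ if $\Lambda'$ is contained in $\Lambda_\xi=\{x\in\Lambda\colon\xi(x/\delta)=1\}$, and $0$ otherwise. As $\Lambda_\xi$ has index $\ell$ in $\Lambda$, we are counting its sublattices of index $a/\ell$. There are $\sigma(a/\ell)$ of them.
\end{proof}

\section{Graph sums and regularity}

We now take $Y=E\times\PP^1$ and set
\[ r=n+g-1,\qquad k=4g-4+2n. \]
We degenerate $Y$ to a chain of $r$ components and send the $i$-th point constraint to the interior of $Y_i$. In \eqref{eq-degeneration-character}, every vertex then has $m_V\leq1$. We write $\beta_V=a_V[E]$.

\subsection{Vertex contributions}

Let $Z_V\in H^\bullet(E^{n_V})$ be the Poincar\'e dual of the push-forward of $\eta(\fvir{\M_V}{\ell})$, capped first with the point constraint if $m_V=1$.

\begin{lem}\label{lem-vertices}
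The class $Z_V$ vanishes except in the following cases:
\begin{enumerate}
\item $g_V=a_V=m_V=0$ and $\bfw_V=(w,-w)$, where $Z_V$ is $\frac1w$ times the diagonal class;
\item $g_V=a_V=0$, $m_V=1$ and $\bfw_V=(w,-w)$, where $Z_V=\pt\otimes\pt$;
\item $g_V=m_V=1$ and $a_V\geq1$, where $Z_V=a_V^{n_V-1}\sigma(a_V/\ell)\,s_{\bfw_V}^*(\pt)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $Z_V\neq0$. It is the class of a cycle of dimension $n_V+g_V-1-m_V$, and $n_V\geq2$ by connectedness and balancing.

If $a_V=0$, the curves lie over points of $E$ and have correlator $0$. The cycle is supported on the small diagonal, and on a single point of it if $m_V=1$. Its dimension is thus at most $1-m_V$, which forces $n_V=2$ and $g_V=0$. The curves are the unobstructed covers $z\mapsto z^w$ of the fibres. Their $w$ automorphisms permute simply transitively the $w$ preimages of an interior point. This gives (1) and (2).

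If $a_V\geq1$, then $g_V\geq1$. The cycle is supported on $s_{\bfw_V}^{-1}(0)$, of dimension $n_V-1$, so $g_V=m_V=1$. The components of this subgroup are translates of one another, hence $Z_V$ is a multiple of $s_{\bfw_V}^*(\pt)$. Pair both classes with $1\otimes\pt\otimes\dots\otimes\pt$. The class $s_{\bfw_V}^*(\pt)$ gives the square of the first weight. For $Z_V$, apply Theorem \ref{theo-local} with $(\ell,\eta)$ in place of $(\delta,\xi)$ and $\lambda_0=0$. This gives (3).
\end{proof}

\subsection{The sum over graphs}

\begin{defi}
A \emph{skeleton} $G$ is a connected graph without loops on the vertices $1,\dots,r$, with $n$ labelled legs and some vertices designated as \emph{floors}. The other vertices are called \emph{flat} and must be bivalent. The number $\nu$ of floors must satisfy $b_1(G)+\nu=g$.

A \emph{weighting} $\bfz$ assigns a positive integer $z_e$ to each bounded edge, in such a way that the signed weights $\bfw_V$ at each vertex add up to zero. Here $e$ counts as $+z_e$ at its smaller endpoint and as $-z_e$ at the other, and the $i$-th leg counts as $w_i$.
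\end{defi}

For given $g$ and $n$ there are finitely many skeletons. If $G$ has $b$ bounded edges, its Euler characteristic and its number of flags give
\begin{equation}\label{eq-count}
b+\nu=r-1+g=\frac k2,\qquad\sum_{V\text{ floor}}n_V=2b+n-2(r-\nu)=\frac k2.
\end{equation}
Take one copy of $E$ for each edge or leg, and set
\[ P_G(\bfz,\bfw)=\frac{\prod z_e}{|\Aut G|}\int_{E^{b+n}}\ \prod_{V\text{ floor}}s_{\bfw_V}^*(\pt)\prod_{V\text{ flat}}(\pt\otimes\pt). \]
Each factor is pulled back from the coordinates adjacent to $V$, and $\Aut G$ is the group of permutations of parallel edges. Writing $\pt=\alpha\alpha'$ with $\alpha,\alpha'\in H^1(E,\ZZ)$, we have $s_\bfv^*(\pt)=(\sum v_i\alpha_i)(\sum v_i\alpha'_i)$. Hence $P_G$ is a homogeneous polynomial of degree $b+2\nu$, divisible by $\prod z_e$. We need nothing else about it.

\begin{prop}\label{prop-sum}
For a character $\xi$ of level $\ell$,
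\begin{equation}\label{eq-sum}
\xi\big(N^\delta_{g,a}(\bfw)\big)=\sum_G\ \sum_{\bfz\colon\ell|\bfz}P_G(\bfz,\bfw)\sum_{\sum a_V=a}\ \prod_{V\text{ floor}}a_V^{n_V-1}\sigma(a_V/\ell),
\end{equation}
where the sums run over skeletons, weightings divisible by $\ell$, and degrees $a_V\geq1$ on the floors.
\end{prop}

\begin{proof}
The term of $\Gamma$ in \eqref{eq-degeneration-character} is $c_\Gamma\int_\bfD\prod Z_V$. A vertex of type (1) in Lemma \ref{lem-vertices} identifies the coordinates of its two edges and cancels one factor $w$ of $c_\Gamma$, so it can be erased. What remains has one vertex over each $Y_i$. It is a weighted skeleton, whose flat vertices and floors are the vertices of types (2) and (3). Conversely, $\Gamma$ is recovered by inserting a vertex of type (1) wherever an edge or a leg crosses a component. Finally, $\Aut\Gamma$ is the stabilizer of $\bfz$ in $\Aut G$, so summing over all weightings replaces $1/|\Aut\Gamma|$ by $1/|\Aut G|$.
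\end{proof}

\begin{coro}\label{coro-scaling}
Identity \eqref{eq-scaling} holds. Equivalently, with $\mu$ the M\"obius function,
\begin{equation}\label{eq-closed}
N^\delta_{g,a}(\bfw)=\sum_{j|\gcd(a,\delta)}j^k\,N^1_{g,a/j}(\bfw/j)\,e_j,\qquad e_j=\sum_{d|j}\mu(j/d)\,T_{\delta/d}.
\end{equation}
\end{coro}

\begin{proof}
In a non-zero term of \eqref{eq-sum}, all the $z_e$, $w_i$ and $a_V$ are multiples of $\ell$. Dividing them by $\ell$ gives the terms of the same sum for $N^1_{g,a/\ell}(\bfw/\ell)$. By \eqref{eq-count}, this divides each term by $\ell$ to the power $(b+2\nu)+(\frac k2-\nu)=k$, which proves \eqref{eq-scaling}. By \eqref{eq-characters}, $\xi(e_j)$ is $1$ if $j=\ell$ and $0$ otherwise. So the two sides of \eqref{eq-closed} agree on every character.
\end{proof}

\begin{expl}
Let $g=1$, $a\geq1$ and $\bfw=(w,-w)$ with $w>0$. Two skeletons contribute. Each has one floor and one flat vertex, and $P_G=w^3$. Thus $\xi(N^\delta_{1,a}(\bfw))=2w^3a\,\sigma(a/\ell)$, that is, $N^\delta_{1,a}(\bfw)=2w^3a\,\bsigma_\delta(a)$.
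\end{expl}

\subsection{Quasi-modularity}

We use two classical facts \cite{KZ}. The series $G_2=-\frac1{24}+\sum_{a\geq1}\sigma(a)\sfq^a$ is quasi-modular of weight $2$ for $\mathrm{SL}_2(\ZZ)$. The operator $\sfq\frac d{d\sfq}$ preserves the graded ring of quasi-modular forms and raises the weight by $2$.

\begin{theo}\label{theo-modular}
The series $\sum_{a\geq1}N^\delta_{g,a}(\bfw)\sfq^a$ is a quasi-modular form of weight $4g-4+2n$ for $\Gamma_0(\delta)$, with values in $\CC[E[\delta]]$.
\end{theo}

\begin{proof}
Let $\Phi(\sfq)$ be the series for $\delta=1$. A weighting is a flow on an acyclic graph, so there are finitely many for a given $\bfw$. By \eqref{eq-sum}, $\Phi$ is a finite linear combination of products
\[ \prod_{V\text{ floor}}\Big(\sfq\frac d{d\sfq}\Big)^{n_V-1}G_2, \]
in which the constant term of $G_2$ disappears because $n_V\geq2$. Each product has weight $\sum2n_V=k$.

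For general $\delta$, formula \eqref{eq-closed} writes the series as $\sum_{j|\delta}j^k\Phi_j(\sfq^j)e_j$, where $\Phi_j$ is the series $\Phi$ of the profile $\bfw/j$. The form $\Phi_j(\sfq^j)$ is quasi-modular of weight $k$ for $\Gamma_0(j)$, which contains $\Gamma_0(\delta)$.
\end{proof}

\subsection{Piecewise polynomiality}

A function is \emph{piecewise polynomial} if its domain is covered by finitely many relatively open polyhedral cones, on each of which it agrees with a polynomial. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\ZZ^r$. We use the unimodular case of the theorem on vector partition functions (\cite{S}; see \cite[Theorem 4.1 and Example 4.4]{AB}): given a finite list of vectors $\varepsilon_i-\varepsilon_j$ with $i<j$, repetitions allowed, the number of ways to write $y\in\ZZ^r$ as a non-negative integer combination of the list is piecewise polynomial in $y$.

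\begin{theo}\label{theo-polynomial}
For fixed $a$, $g$, $n$ and $\delta$, there are piecewise polynomial functions $Q_d$ such that $N^\delta_{g,a}(\bfw)=\sum_{d|\delta}Q_d(\bfw)T_d$ for every profile $\bfw$ divisible by $\delta$.
\end{theo}

\begin{proof}
By \eqref{eq-closed} we may assume that $\delta=1$. By \eqref{eq-sum} it then suffices to treat $\sum_\bfz P_G(\bfz,\bfw)$ for one skeleton. We may allow $z_e=0$, since $P_G$ vanishes there. The balancing conditions read $\sum z_e\rho_e=y(\bfw)$, where $y$ is linear and $\rho_e=\varepsilon_i-\varepsilon_j$ for an edge with endpoints $i<j$.

Expand $P_G$ in the basis $\prod_e\binom{z_e+p_e}{p_e}$, $p_e\geq0$, with coefficients polynomial in $\bfw$. As in the proof of \cite[Theorem 4.2]{AB}, the sum of such a basis element over $\bfz$ counts the ways to write $y(\bfw)$ using the list in which $\rho_e$ appears $p_e+1$ times. It is therefore piecewise polynomial in $\bfw$.
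\end{proof}

\end{document}
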